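\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\Rp{\mathbb{R}_{\geq 0}}
\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\L{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\an{\mathrm{an}}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Trop}{\mathbf{Trop}}

\begin{document}

\title{Rational points and the limit of all tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Payne's theorem that the analytification of an affine or quasiprojective variety is the inverse limit of its tropicalizations. The proof uses only the density of rational points, which we derive from textbook commutative algebra.
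\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete, algebraically closed field with a nontrivial nonarchimedean absolute value, and let $X$ be a variety over $K$. The set $X(K)$ maps to the Berkovich analytification of $X$, and also to the inverse limit of the tropicalizations of $X$. Payne proved that these two spaces are homeomorphic \cite{Payne09}. In this note we obtain his theorem by showing that $X(K)$ is dense in both.

Suppose first that $X$ is affine. A point $x$ of the analytification $X^\an$ is a multiplicative seminorm on $K[X]$ that extends the absolute value of $K$. In other words, it is a function $f \mapsto |f|_x$ from $K[X]$ to $\Rp$ such that
\begin{equation} \label{seminorm}
|fg|_x = |f|_x |g|_x, \qquad |f+g|_x \leq |f|_x + |g|_x, \qquad |a|_x = |a| \mbox{ for } a \in K.
\end{equation}
The topology on $X^\an$ is that of pointwise convergence, and we identify $p \in X(K)$ with the seminorm $f \mapsto |f(p)|$. For general $X$, the space $X^\an$ is glued from the open subsets $U^\an$, for affine open $U \subset X$.

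We write tropicalizations multiplicatively; applying $-\log$ to each coordinate recovers the additive notation of \cite{Payne09}. A closed embedding $\iota = (f_1, \ldots, f_m): X \hookrightarrow \A^m$ gives a continuous map
\[
\pi_\iota : X^\an \rightarrow \Rp^m, \qquad x \mapsto (|f_1|_x, \ldots, |f_m|_x),
\]
and the tropicalization $\Trop(X,\iota)$ is the closure of $\pi_\iota(X(K))$. A morphism from $\iota$ to $\jmath: X \hookrightarrow \A^n$ is a torus-equivariant map $\varphi: \A^m \rightarrow \A^n$ with $\varphi \circ \iota = \jmath$. The coordinates of $\varphi$ are scalar multiples of monomials. Replacing the scalars by their absolute values gives a continuous map $\Trop(\varphi)$ with $\Trop(\varphi) \circ \pi_\iota = \pi_\jmath$, and these maps make the tropicalizations into an inverse system.

\begin{theorem}[Payne] \label{main}
For every affine variety $X$ over $K$, the maps $\pi_\iota$ induce a homeomorphism
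\[
\pi: X^\an \longrightarrow \varprojlim \Trop(X,\iota),
\]
where $\iota$ ranges over all closed embeddings of $X$ in affine spaces.
\end{theorem}

\noindent The whole proof is in Section~\ref{affine}. The same argument gives Payne's versions for quasiprojective varieties and for the trivial valuation (Theorems~\ref{qp} and \ref{trivial}). Neither the completeness of $K$ nor the irreducibility of $X$ is used.

The original proof takes two facts from analytic geometry: the compactness of $(\P^1)^\an$, used to show that $\pi_\iota$ is proper, and the density of $X(K)$ in $X^\an$, which is usually deduced from the theory of affinoid algebras \cite[Proposition~2.1.15]{Berkovich90}. Foster, Gross, and Payne treat more general systems of embeddings \cite{FGP14}. They define $\Trop(X,\iota)$ as the image of $X^\an$, so that the question of density does not arise, and they prove surjectivity using compactness of the fibers of $\pi_\iota$. There are also refinements in terms of semiring schemes \cite{GG22}, bands \cite{KMS26}, and hyperfields \cite{CVY26}. To obtain Theorem~\ref{main} from any of these, one still has to compare their tropicalizations with the closure of $\pi_\iota(X(K))$. Such a step is unavoidable, because the theorem implies the density of $X(K)$ (Remark~\ref{necessary}).

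The proof given here is simpler in two ways. First, it needs no compactness or properness. Like Payne, we read off a seminorm from the coordinates of a point of the limit. But we make the choices involved once and for all, and every identity that has to be checked then holds because it holds on a dense subset. In the quasiprojective case, one explicit map replaces Payne's lemma on ample divisors. Second, we prove density directly, without affinoid algebras, initial degenerations, or polyhedral geometry.

The lifting lemma behind density, Lemma~\ref{section}, is not new; for stronger statements see \cite[Section~4.2]{OssermanPayne13}. Our proof of it, by graded Noether normalization and going-down, adapts Mumford's treatment of specialization for projective varieties \cite[Chapter~II, \S 8]{Mumford99}. Payne has also used going-down to lift points of tropical varieties, after proving a finiteness theorem by means of toric schemes over the valuation ring \cite{Payne12}.

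\section{The limit over affine embeddings} \label{affine}

Write $R$ for the valuation ring of $K$ and $\m$ for its maximal ideal. The residue field $k = R/\m$ is algebraically closed. Besides Hilbert's Nullstellensatz and Nakayama's lemma, we use three standard facts.

\begin{itemize}
\item \emph{Noether normalization.} A finitely generated $\mathbb{N}$-graded $k$-algebra with degree zero part $k$ is finite over a subalgebra generated by algebraically independent homogeneous elements \cite[Theorem~1.5.17]{BrunsHerzog93}.
\item A polynomial ring over an integrally closed domain, such as $R$, is integrally closed \cite[17.B]{Matsumura80}.
\item \emph{Going-down.} Let $P \subset S$ be an integral extension of domains, with $P$ integrally closed, and let $\mathfrak{n}$ be a prime of $S$. Then every prime of $P$ contained in $\mathfrak{n}$ is of the form $\q \cap P$, for some prime $\q \subset \mathfrak{n}$ of $S$ \cite[Theorem~5.16]{AtiyahMacdonald69}.
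\end{itemize}

\noindent The last two have no noetherian hypothesis.

\begin{lemma} \label{section}
Let $B = R[b_1, \ldots, b_n]$ be a domain containing $R$, with $\m B \neq B$. Then there is an $R$-algebra homomorphism $B \rightarrow R$.
\end{lemma}

\begin{proof}
Let $S = R[z, b_1 z, \ldots, b_n z] \subset B[z]$, graded by degree in the variable $z$. Choose homogeneous $\ell_1, \ldots, \ell_d \in S$ whose images give a Noether normalization of $S/\m S$, and let $P = R[\ell_1, \ldots, \ell_d]$. Each graded piece of $S$ is a finite $R$-module. So, by Nakayama's lemma in each degree, homogeneous elements that generate $S/\m S$ as a $P$-module also generate $S$. Hence $S$ is finite over $P$. A nontrivial polynomial relation among the $\ell_i$ over $R$, divided by a coefficient of largest absolute value, would remain nontrivial modulo $\m$. So $P$ is a polynomial ring over $R$, and is integrally closed.

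The Nullstellensatz for $B/\m B$ gives an $R$-algebra map $B \rightarrow k$. Extend it to $B[z]$ by $z \mapsto 1$, and let $\psi: S \rightarrow k$ be the restriction. Choose $c_i \in R$ lifting $\psi(\ell_i)$. The prime $\p = (\ell_1 - c_1, \ldots, \ell_d - c_d)$ of $P$ is contained in $\ker \psi$, so going-down gives a prime $\q \subset \ker \psi$ with $\q \cap P = \p$. The domain $S/\q$ is integral over $P/\p = R$. Since $K$ is algebraically closed and $R$ is integrally closed, $S/\q = R$. The resulting map $S \rightarrow R$ reduces to $\psi$ modulo $\m$, because $\q \subset \ker \psi$. It therefore takes $z$ to a unit, and extends to $S[z^{-1}]$, which contains $B$.
\end{proof}

\begin{proposition} \label{dense}
For every variety $X$ over $K$, the set $X(K)$ is dense in $X^\an$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Given $x \in X^\an$, functions $f_1, \ldots, f_n \in K[X]$, and $\epsilon > 0$, we must find $p \in X(K)$ with $|f_i(p)|$ within $\epsilon$ of $|f_i|_x$ for all $i$. After enlarging the list, we may assume that the $f_i$ generate $K[X]$. The group $|K^*|$ is nontrivial and divisible, hence dense in $\RR_{>0}$. So we can choose $a_i, b_i \in K^*$ with
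\[
|f_i|_x - \epsilon < |a_i| < |f_i|_x < |b_i| < |f_i|_x + \epsilon,
\]
where $a_i$, and everything involving it, is omitted if $|f_i|_x = 0$.

The seminorm $x$ induces an absolute value on the fraction field $L$ of $K[X]/\{f : |f|_x = 0\}$. It is nonarchimedean, since it is bounded on the integers. Let $B \subset L$ be the $R$-algebra generated by the elements $f_i/b_i$ and $a_i/f_i$. Every element of $B$ has absolute value at most $1$, so $1 \notin \m B$, and Lemma~\ref{section} gives an $R$-algebra map $B \rightarrow R$. Inverting the nonzero elements of $R$ extends it to a $K$-algebra map $K \cdot B \rightarrow K$. Since $K \cdot B$ contains the image of $K[X]$, this defines a point $p \in X(K)$. Both $f_i(p)/b_i$ and $a_i/f_i(p)$ lie in $R$, so $|a_i| \leq |f_i(p)| \leq |b_i|$.
\end{proof}

The rest of the argument is point-set topology. We state it for any variety $X$ with a system of tropicalizations and compatible continuous maps $\pi_\iota$ that has the following two properties.
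\begin{enumerate}
\item[(A)] Each $\Trop(X,\iota)$ is Hausdorff and contains $\pi_\iota(X^\an)$ as a dense subset.
\item[(B)] For any $\iota_1, \ldots, \iota_s$ in the system, some $\jmath$ in the system has a morphism to each of them.
\end{enumerate}
Write $\L = \varprojlim \Trop(X,\iota)$, and let $\pi: X^\an \rightarrow \L$ be the induced continuous map. The space $\L$ consists of the compatible families $y = (y_\iota)$ in $\prod \Trop(X,\iota)$, so it is Hausdorff.

\begin{lemma} \label{inverse}
Assume \emph{(A)} and \emph{(B)}. Let $\Omega \subset \L$ be open, with $\pi^{-1}(\Omega) = U^\an$ for an affine open $U \subset X$. Suppose that for each $f \in K[U]$ there is a continuous function $e_f: \Omega \rightarrow \Rp$ such that $e_f(\pi(x)) = |f|_x$ for all $x \in U^\an$. Then $\pi: U^\an \rightarrow \Omega$ is a homeomorphism.
\end{lemma}

\begin{proof}
A basic open subset of $\L$ is defined by open conditions on finitely many components $y_\iota$. By (B), it is the preimage of an open subset of a single $\Trop(X,\jmath)$. By (A), if it is nonempty then it meets $\pi(X^\an)$. So $\pi(X^\an)$ is dense in $\L$, and $\pi(U^\an)$ is dense in $\Omega$.

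For $y \in \Omega$, let $e(y)$ be the function $f \mapsto e_f(y)$. The conditions \eqref{seminorm} on $e(y)$ are closed conditions on $y$. They hold on $\pi(U^\an)$, and hence on all of $\Omega$. Thus $e$ is a continuous map $\Omega \rightarrow U^\an$, and $e \circ \pi$ is the identity. It follows that $\pi \circ e$ is the identity on the dense subset $\pi(U^\an)$ of the Hausdorff space $\Omega$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dense}, the set $\pi_\iota(X^\an)$ lies between $\pi_\iota(X(K))$ and its closure, so (A) holds. For (B), take the product embedding $\jmath = (\iota_1, \ldots, \iota_s)$ and its projections. For each $f \in K[X]$, fix an embedding $\iota$ whose first coordinate is $f$, and let $e_f(y)$ be the first coordinate of $y_\iota$. Now apply Lemma~\ref{inverse} with $U = X$ and $\Omega = \L$.
\end{proof}

\begin{remark} \label{necessary}
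The image of $X(K)$ is dense in each $\Trop(X,\iota)$ by definition, so the first paragraph of the proof of Lemma~\ref{inverse} shows that it is dense in $\L$. Hence Theorem~\ref{main} implies Proposition~\ref{dense}.
\end{remark}

\section{Toric embeddings} \label{toric}

We recall the definitions needed to state the quasiprojective theorem. Let $Y$ be a toric variety, with invariant affine open subsets $\Spec K[S_\sigma]$. The space $\Trop(Y)$ is glued from the spaces $\Hom(S_\sigma, \Rp)$ of homomorphisms to the multiplicative monoid $\Rp$. It is the nonnegative real part of the complex toric variety with the same fan \cite[Section~4.1]{Fulton93}, and in particular it is Hausdorff. For example,
\[
\Trop(\P^n) = (\Rp^{n+1} \smallsetminus \{0\}) / \RR_{>0}.
\]
A union of standard affine charts in $\P^n$ tropicalizes to the open subset where the corresponding homogeneous coordinates are not all zero.

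A closed embedding $\iota: X \hookrightarrow Y$ gives a continuous map $\pi_\iota: X^\an \rightarrow \Trop(Y)$, which on each chart takes $x$ to the homomorphism $u \mapsto |\iota^* \chi^u|_x$. As before, $\Trop(X,\iota)$ is the closure of $\pi_\iota(X(K))$. Morphisms of embeddings are equivariant maps that commute with the embeddings. They are given on charts by scalar multiples of characters, so they induce continuous maps of tropicalizations, compatible with the $\pi_\iota$.

The system of all closed embeddings of a quasiprojective variety in quasiprojective toric varieties satisfies (A), by Proposition~\ref{dense}. It satisfies (B) because a product of quasiprojective toric varieties is again one.

\section{The limit for quasiprojective varieties} \label{quasiprojective}

\begin{theorem}[Payne] \label{qp}
For every quasiprojective variety $X$ over $K$, the map $\pi: X^\an \rightarrow \varprojlim \Trop(X,\iota)$ is a homeomorphism, where $\iota$ ranges over all closed embeddings of $X$ in quasiprojective toric varieties.
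\end{theorem}

\begin{proof}
Let $\overline X$ be the closure of $X$ in some projective space, and choose forms $G_0, \ldots, G_r$ of one positive degree whose common zero set is $\overline X \smallsetminus X$. These forms, followed by all monomials of the same degree, embed $\overline X$ in a projective space $\P^n$, with coordinates $z_0, \ldots, z_n$. This restricts to a closed embedding
\[
\iota: X \hookrightarrow Y = \{z_0 \neq 0\} \cup \cdots \cup \{z_r \neq 0\}.
\]
For $y \in \L$, write $y_\iota = [s_0 : \cdots : s_n]$. The open sets $\Omega_i = \{s_i \neq 0\}$, for $0 \leq i \leq r$, cover $\L$. The preimage of $\Omega_i$ is $U_i^\an$, where $U_i = X \cap \{z_i \neq 0\}$ is closed in $\A^n$. So it is enough to construct the functions $e_f$ of Lemma~\ref{inverse} on each $\Omega_i$.

Write $f \in K[U_i]$ as $F/z_i^d$, with $F$ a form of degree $d \geq 1$. Let $W$ be the toric variety $\P^{n+1} \smallsetminus \{[0: \cdots : 0 : 1]\}$, and consider the morphism
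\[
g = [z_0^d : \cdots : z_n^d : F] : X \rightarrow W.
\]
Since $\iota$ is a closed embedding, so is $\jmath = (\iota, g): X \rightarrow Y \times W$. For $y \in \Omega_i$, let $[t_0 : \cdots : t_{n+1}]$ be the projection of $y_\jmath$ to $\Trop(W)$, and set
\[
e_f(y) = \frac{t_{n+1}}{\max(t_0, \ldots, t_n)} \cdot \left( \frac{\max(s_0, \ldots, s_n)}{s_i} \right)^{d}.
\]
Neither denominator vanishes, so $e_f$ is continuous on $\Omega_i$. Suppose $y = \pi(x)$, and let $\mu = \max_j |z_j/z_i|_x$. Then the two factors are $|f|_x/\mu^d$ and $\mu^d$, so $e_f(\pi(x)) = |f|_x$, as required.
\end{proof}

\section{The trivial valuation}

Finally, let $k$ be any algebraically closed field, with the trivial absolute value. Rational points are no longer dense, and tropicalizations are defined in \cite[Section~5]{Payne09} by initial forms instead.

Let $Z$ be closed in the torus $\Spec k[M]$, with ideal $I$. For $v \in \Hom(M,\RR)$, call $\<u,v\>$ the weight of $\chi^u$. Take the elements of $I$ whose terms all have nonnegative weight. Their weight zero parts form an ideal of $k[M \cap v^\perp]$, which defines the tropical degeneration $Z_v$, and $\trop(Z)$ is the set of $v$ for which $Z_v$ is nonempty. Thus $v \in \trop(Z)$ exactly when $1$ is not congruent modulo $I$ to a linear combination of characters of positive weight. In our multiplicative notation, $v$ corresponds to the homomorphism $u \mapsto \exp(-\<u,v\>)$. For a closed embedding $\iota: X \hookrightarrow Y$ in a toric variety, $\Trop(X,\iota) \subset \Trop(Y)$ is the union of the sets $\trop(X \cap O)$, over the torus orbits $O$ of $Y$.

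Only property (A) needs a new proof. Here, and only here, we use a basic fact about Banach rings: every nonzero commutative Banach ring has a multiplicative seminorm that takes $1$ to $1$ and is bounded above by the norm \cite[Theorem~1.2.1]{Berkovich90}. Arguments of this kind are well known; compare Draisma's use of affinoid algebras in \cite[Theorem~4.2]{Draisma08}.

\begin{proposition} \label{trivial image}
A point $v$ lies in $\trop(Z)$ if and only if there is an $x \in Z^\an$ with $|\chi^u|_x = \exp(-\<u,v\>)$ for all $u \in M$.
\end{proposition}

\begin{proof}
If $x$ exists, then every linear combination $g$ of characters of positive weight has $|g|_x < 1$, by the ultrametric inequality. So $g \neq 1$ in $k[Z]$.

Conversely, give $k[M]$ the submultiplicative norm
\[
\Big\| \sum a_u \chi^u \Big\| = \max_{a_u \neq 0} \ \exp(-\<u,v\>),
\]
and give $k[Z]$ the quotient seminorm. If $v \in \trop(Z)$ then $\|1\| = 1$ in $k[Z]$, so the separated completion of $k[Z]$ is a nonzero Banach ring. Hence $k[Z]$ has a multiplicative seminorm $x$ such that $|a \chi^u|_x \leq \exp(-\<u,v\>)$ for all $a \in k^*$ and $u \in M$. The same inequality for $a^{-1}\chi^{-u}$ forces equality. In particular $x$ is trivial on $k^*$, so it is the required point of $Z^\an$.
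\end{proof}

\begin{theorem}[Payne] \label{trivial}
Theorems~\ref{main} and \ref{qp} also hold over $k$.
\end{theorem}

\begin{proof}
As a set, $X^\an$ is the union of the spaces $(X \cap O)^\an$. Proposition~\ref{trivial image} therefore gives $\pi_\iota(X^\an) = \Trop(X,\iota)$, so (A) holds. The remaining steps in the proofs of Theorems~\ref{main} and \ref{qp} do not use the nontriviality of the absolute value.
\end{proof}

\end{document}
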